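\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}

\title[Universal self-similar cusps]{Universal self-similar cusp formation in the fractional $b$-family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the singularities of odd solutions of $m_t+um_x+bu_xm=0$, where $m=(1-\partial_x^2)^su$ or $m=(-\partial_x^2)^su$, for all $1/2\le s<3/2$ and $b\ge1$. For $s\ge1$ the result concerns large data. Every smooth compactly supported odd momentum which is nonpositive on $(0,\infty)$ and has a simple zero at the origin blows up if and only if $b>2s-1$, and all these singularities have the same self-similar profile. For $1/2\le s<1$ we prove that a self-similar profile is nonlinearly stable under all small odd perturbations. The results apply to the $H^s$ geodesic equations in the whole range $1/2\le s<3/2$ and to the C\'ordoba--C\'ordoba--Fontelos equation, and give cusps with sharp H\"older regularity. When $s\ne1$ the leading equation is nonlocal, and no formula for the profile or its exponent is known. We construct the profile from a mixture of Gaussians and use this structure to show that a relative entropy decays. The proofs use no small parameter in the equation and no computer assistance.
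\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a transport equation is known to blow up, one would like to know the shape of the singularity and whether that shape depends on the data. Self-similar variables turn both questions into questions about convergence to a steady state. This method has identified the cubic-root cusp in the compressible Euler equations \cite{BSV} and in many perturbations of the Burgers equation \cite{OP}.

Kim, Kwon, and Shim \cite{KKS} recently treated a class of equations containing the $b$-family with $1<b<5$. They found cusps with H\"older exponent $(5-b)/(b+3)$. Their analysis has two features in common with the Burgers theory. The nonlocal equation becomes a local one at leading order, so that the profile can be computed. Moreover, the initial data are close to that profile.

This paper removes both features for odd solutions. We let the operator relating velocity and momentum have fractional order, in which case the leading equation remains nonlocal. We prove that its self-similar profile is stable and, for operators of order at least two, that it attracts a class of solutions defined only by symmetry, sign, and nondegeneracy.

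\subsection{The fractional $b$-family and its leading equation}

We study
\begin{equation}\label{eq:main}
m_t+um_x+bu_xm=0,\qquad m=(\mu-\partial_x^2)^su,\qquad m(\cdot,0)=m_0,
\end{equation}
on $\R$, with $1/2\le s<3/2$, $b\ge1$, and $\mu\in\{0,1\}$. The datum $m_0\in C_c^\infty(\R)$ is odd. The velocity is $u=K_\mu*m$, where $K_1$ is the Bessel kernel and
\[
K_0(x)=\frac{|x|^{2s-1}}{2\Gamma(2s)\cos\pi s}\quad(s>1/2),\qquad K_0(x)=-\frac1\pi\log|x|\quad(s=1/2).
\]
Several well-known equations are special cases.
\begin{enumerate}[(i)]
\item For $s=1$ we obtain the $b$-family \cite{HS} if $\mu=1$, and the generalized Hunter--Saxton equation if $\mu=0$.
\item For $b=2$ we obtain the geodesic equation of the right-invariant $H^s$ or $\dot H^s$ metric on the diffeomorphism group. The case $s=1/2$, $\mu=0$ is the Wunsch equation \cite{BKP1}.
\item For $b=1$ and $\mu=0$, a primitive of $m$ is transported by $u$. When $s=1/2$ this is the C\'ordoba--C\'ordoba--Fontelos (CCF) equation \cite{CCF}.
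\item For $s=1/2$ and $\mu=0$ we obtain the generalized Constantin--Lax--Majda (gCLM) equation with advection parameter $a=-1/b$.
\end{enumerate}
At small scales the leading equation is \eqref{eq:main} with $\mu=0$. Its self-similar solutions have the form
\begin{equation}\label{eq:ss}
m_*(x,t)=\frac{\ell(t)^{1-2s}}{T-t}\,M\Bigl(\frac{x}{\ell(t)}\Bigr),\qquad \ell(t)=L\,(T-t)^{1/(1-\gamma)},
\end{equation}
where
\begin{equation}\label{eq:MU}
\Bigl(\frac{y}{1-\gamma}+U\Bigr)M'+\Bigl(1+\frac{2s-1}{1-\gamma}+bU'\Bigr)M=0,\qquad U=(-\partial_y^2)^{-s}M.
\end{equation}
Scaling does not determine $\gamma$, which has to be found together with $M$.

\subsection{Main results}

For $b>2s-1$, Proposition~\ref{prop:profile} gives a number $\gamma\in(2s-b,1)$ and a smooth odd solution of \eqref{eq:MU}. Both $M$ and $U$ are negative on $(0,\infty)$, and $y^{2s-\gamma}M(y)$ has a negative limit as $y\to\infty$. We fix such a pair $(M,\gamma)$, depending only on $s$ and $b$.

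We say that a solution \emph{blows up with profile $M$} if its existence time $T$ is finite and there are $L,\varepsilon>0$ such that
\begin{equation}\label{eq:asym}
m(x,t)=m_*(x,t)\Bigl(1+O\bigl(\min\{|x|,1\}^\varepsilon+(T-t)^\varepsilon\bigr)\Bigr)\qquad\text{on }\R\times[0,T),
\end{equation}
and $(T-t)u_x(\ell(t)y,t)\to U'(y)$ uniformly in $y\in\R$ as $t\uparrow T$.

\begin{theorem}[Universality]\label{thm:univ}
Let $1\le s<3/2$, $b\ge1$, and $\mu\in\{0,1\}$. Let $m_0\in C_c^\infty(\R)$ be any odd function such that
\[
m_0\le0\ \text{ on }(0,\infty),\qquad m_0'(0)<0.
\]
\begin{enumerate}[(i)]
\item If $b\le2s-1$, the solution of \eqref{eq:main} is smooth for all $t\ge0$.
\item If $b>2s-1$, it blows up with profile $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability]\label{thm:stab}
Let $1/2\le s<1$, $b\ge1$, and $\mu\in\{0,1\}$. In the space of odd functions in $C_c^\infty(\R)$ there is a nonempty open set of data for which the solution of \eqref{eq:main} blows up with profile $M$.
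\end{theorem}

The open set is described by a weighted $H^1$ norm in Section~\ref{sec:proofstab}. No sign condition is imposed on its elements. Both theorems lead to the following description of the velocity. We write $A\sim B$ if $A\lesssim B$ and $B\lesssim A$.

\begin{theorem}[Sharp regularity]\label{thm:holder}
Suppose that a solution blows up with profile $M$ and that
\begin{equation}\label{eq:cusp}
\gamma>\max\{0,2s-2\}.
\end{equation}
Let $\Omega\subset\R$ be open and bounded, and let $\gamma<\theta<1$.
\begin{enumerate}[(i)]
\item The seminorm $[u(\cdot,t)]_{C^\gamma(\R)}$ is bounded on $[0,T)$.
\item If $0\notin\overline\Omega$, then $[u(\cdot,t)]_{C^\theta(\Omega)}$ is bounded on $[0,T)$.
\item If $0\in\Omega$, then $[u(\cdot,t)]_{C^\theta(\Omega)}\sim(T-t)^{-(\theta-\gamma)/(1-\gamma)}$ for $t$ near $T$.
\end{enumerate}
Condition \eqref{eq:cusp} holds if $b=2$, if $s=1/2$, or if $b\le\min\{2,2s\}$.
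\end{theorem}

For $s\ge1$, Theorem~\ref{thm:univ} applies to every profile with the properties in Proposition~\ref{prop:profile}. Hence $\gamma$ is unique, and $M$ is unique up to the scaling $M\mapsto L^{2s-1}M(L\,\cdot)$. For $s=1$ one finds $\gamma=(5-b)/(b+3)$, in agreement with \cite{KKS}; see Remark~\ref{rem:gamma}. We do not prove uniqueness of the profile for $s<1$, and we do not consider perturbations which are not odd.

\subsection{Related works}

\noindent\textit{Cusps with a local leading equation.}
The theorem of \cite{KKS} concerns $s=1$ and data near the profile. It needs no symmetry and allows an additional flux. Armstrong, Chen, Huang, and Shen \cite{ACHS} describe generic singularities of conservative solutions for related equations with $s=1$. The generalized Hunter--Saxton equation itself can be integrated along characteristics; see Sarria and Saxton \cite{SS}.

\medskip
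\noindent\textit{Geodesic equations of fractional order.}
On the circle, geodesics are global for $s\ge3/2$ \cite{EK,BKP2}, whereas the Wunsch equation blows up \cite{BKP1}. Bauer, Habermann, Preston, and Valletta \cite{BHPV} recently proved the existence of blow-up for the $\dot H^s$ metric on $\R^d$ with $1\le s<d/2+1$. Their comparison argument does not describe the singularity. They list the inhomogeneous metrics of fractional order, and orders below one, as open.

\medskip
\noindent\textit{The CCF and gCLM equations.}
Blow-up was proved by integral inequalities in \cite{CCF,CC}; see also \cite{SV}. A stable CCF cusp with exponent about $0.54$ has been computed numerically \cite{EF}. Huang, Qin, Wang, and Wei \cite{HQWW} constructed gCLM profiles for all $a\le1$ by a fixed-point method, which was adapted to other fractional kernels in \cite{HQSW}. Stability under all small odd perturbations was known for $a$ near $0$ \cite{EGM,CHH}, for $a$ near $1/2$ \cite{Chen}, and, with computer assistance, for $a=1$ \cite{CHH}. For general $a\le1$, Huang and Li \cite{HL} proved stability up to an unspecified finite codimension.

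\medskip
\noindent\textit{The present work.}
For $s=1/2$, Theorem~\ref{thm:stab} gives codimension zero in the odd class for all $-1\le a<0$, including the CCF and Wunsch equations. For $s\notin\{1/2,1\}$ we know of no earlier construction of the profiles of \eqref{eq:main}. We also know of no earlier large-data convergence theorem of this kind for $s\neq1$. Our fixed-point map is a version of the one in \cite{HQWW}. Mellin transform positivity for nonlocal transport goes back to \cite{CCF}, and testing a fractional Laplacian against a radial derivative is familiar from \cite{FLS}. Singular weights built from the profile appear in \cite{EGM,CHH}, and relative entropies for linear transport models appear in \cite{MMP}.

\subsection{Main ideas of the proof}

After rescaling, the quotient $-m/x$ becomes a function $F(r,\tau)$ which is carried outwards by a velocity $rG$. We compare it with a steady state $f$.

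The equation transports $|m|^{1/b}$ as a density \cite{HS}. This suggests measuring the distance from $f$ by a combination of $F$, $f$, and $F^{1/b}f^{1-1/b}$. For $b=2$ the result is a weighted Hellinger distance. In its time derivative, all terms containing the derivative of the velocity perturbation combine into one quadratic form in $F-f$. A Mellin transform computation shows that this form has the favorable sign.

What remains is a pointwise inequality involving the unknown profile. We construct $f$ as a positive mixture of Gaussians. At each point, the coefficients of the inequality are then expectations with respect to one probability measure, and Jensen's inequality relates them with explicit constants. For $s\ge1$, the condition $F\ge0$ forces $G\ge1$, and the inequality holds for perturbations of any size. For $s<1$ we prove its linearized version and add two weighted energies.

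\medskip
\emph{Plan of the paper.} Section~\ref{sec:profiles} contains the construction of the profiles and the statements of the inequalities. Section~\ref{sec:stability} derives the entropy and energy estimates and their consequences in the original variables. The inequalities are proved in Section~\ref{sec:ineq}. Theorems~\ref{thm:univ} and~\ref{thm:stab} are proved in Section~\ref{sec:proofs}. Appendix~\ref{app:local} recalls the local theory.

\section{Construction of the profiles}\label{sec:profiles}

We put $n=1+b$ and $D=r\partial_r$. An integral written without a differential is taken over $(0,\infty)$ with respect to $dr/r$, and $\|\cdot\|$ is the corresponding $L^2$ norm. The letter $\varepsilon$ denotes a small positive constant which may change from line to line.

For an even function $F$ we have $(\mu-\partial_x^2)^{-s}(xF)=x(\mu-\Delta)^{-s}F$, where $\Delta$ is the radial Laplacian of $\R^3$. Define
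\begin{equation}\label{eq:T}
\cT F(r)=(-\Delta)^{-s}F(0)-(-\Delta)^{-s}F(r)=\int_0^\infty\mathsf k\Bigl(\frac r\rho\Bigr)\rho^{2s}F(\rho)\frac{d\rho}\rho,
\end{equation}
where $\mathsf k(t)=(K_0(1+t)-K_0(1-t))/t-2K_0'(1)$. If $s\ge1$, then $|x|^{2s-3}$ is superharmonic in $\R^3$, so its spherical means are nonincreasing. Consequently
\begin{equation}\label{eq:Tpos}
0\le\mathsf k(t)\lesssim\min\{t^2,1\},\qquad 0\le t\mathsf k'(t)\lesssim\min\{t^2,1\}\qquad(s\ge1).
\end{equation}
The heat kernel formula for $(-\Delta)^{-s}$ gives
\begin{equation}\label{eq:gauss}
\cT(e^{-tr^2})=t^{-s}k(tr^2),\qquad k(y)=\frac{4^{-s}}{\Gamma(s)}\int_0^1(1-e^{-vy})\,v^{1/2-s}(1-v)^{s-1}\,dv.
\end{equation}
In particular,
\begin{equation}\label{eq:k1}
k_1:=k'(0)=\frac{\Gamma(5/2-s)}{4^s\,\Gamma(5/2)},\qquad -\frac{k''(0)}{k'(0)}=1-\frac{2s}5.
\end{equation}

\subsection{Existence and far-field behavior}

We solve
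\begin{equation}\label{eq:profile}
gDf+(nh+bDg)f=0,\qquad g=1+h,\qquad h=\cT f,\qquad f(0)=1.
\end{equation}

\begin{proposition}\label{prop:profile}
Let $1/2\le s<3/2$, $b\ge1$, and $b>2s-1$. Then \eqref{eq:profile} has a smooth even solution
\[
f(r)=\int_0^\infty e^{-tr^2}\,d\nu(t),
\]
where $\nu$ is a probability measure on $(0,\infty)$. The function $g$ increases to a finite limit $c$, and $q_\infty:=n(1-1/c)$ lies in $(2s,n)$. As $r\to\infty$, we have $c-g+Dg+|D^2g|=O(r^{-\varepsilon})$, and $r^{q_\infty}f$ has a positive limit.
\end{proposition}

\begin{proof}
In this proof we use the variable $x=r^2$ and standard facts about Bernstein functions \cite{SSV}. Put $B=b+n/2$ and $N=4(B+1)$. Let $\mathcal K$ be the set of functions $h$ on $[0,\infty)$ such that $h(0)=0$ and $h'$ is the Laplace transform of a probability measure with mean at most $N$. This set is convex, and it is compact for locally uniform convergence. For $h\in\mathcal K$, the first equation in \eqref{eq:profile} is solved by
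\[
f_h(x)=(1+h(x))^{-b}\exp\Bigl(-\frac n2\int_0^x\frac{h(x')}{1+h(x')}\,\frac{dx'}{x'}\Bigr).
\]
The functions $\log(1+h)$ and $h/(1+h)$ are Bernstein functions, and a Bernstein function divided by $x$ is completely monotone. Thus $-\log f_h$ is a Bernstein function. Since $f_h(\infty)=0$, the function $f_h$ is the Laplace transform of a probability measure $\nu_h$ on $(0,\infty)$. Let $\fm_l$ be its moment of order $l$. Expansion at $x=0$ gives
\[
\fm_1=B,\qquad \fm_2=B^2+B+(b+n/4)|h''(0)|\le B(B+1+N).
\]

Put $q_h=n-n/(1+h(\infty))$. For $2l<q_h$ we have $f_h\lesssim x^{-l}$ on $[1,\infty)$, locally uniformly in $h$. If $h(\infty)<\infty$, then also $f_h\gtrsim x^{-q_h/2}$ there. Since $\Gamma(l)\fm_{-l}=\int_0^\infty x^{l-1}f_h\,dx$, we conclude that
\begin{equation}\label{eq:moments}
\fm_{-l}<\infty\iff 2l<q_h\qquad(0<2l<n).
\end{equation}

Define
\[
\Phi(h)(x)=\frac1{k_1\fm_{1-s}}\int_0^\infty t^{-s}k(tx)\,d\nu_h(t)\quad\text{if }\fm_{1-s}<\infty,
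\]
and $\Phi(h)(x)=x$ otherwise. By \eqref{eq:k1} and the log-convexity of moments,
\begin{equation}\label{eq:Phi}
|\Phi(h)''(0)|=\Bigl(1-\frac{2s}5\Bigr)\frac{\fm_{2-s}}{\fm_{1-s}}\le\frac45\,\frac{\fm_2}{\fm_1}\le N.
\end{equation}
Hence $\Phi$ maps $\mathcal K$ into itself.

Suppose that $h_i\to h$. Then $\nu_{h_i}\to\nu_h$ weakly, with bounded second moments. If $\fm_{1-s}(h)<\infty$, then $t^{1-s}$ is uniformly integrable; for $s>1$ this follows from \eqref{eq:moments} and the locally uniform bound on $f_h$. Thus $\Phi(h_i)\to\Phi(h)$. If $\fm_{1-s}(h)=\infty$, then $\fm_{1-s}(h_i)\to\infty$, and the identity in \eqref{eq:Phi} gives $\Phi(h_i)\to x$. So $\Phi$ is continuous, and it has a fixed point $h$ by the Schauder--Tychonoff theorem.

At the fixed point $\fm_{1-s}<\infty$, since otherwise $h=x$ and $q_h=n$, contrary to \eqref{eq:moments}. Therefore $f=f_h/(k_1\fm_{1-s})$ satisfies $\cT f=h$, and $h(\infty)$ is a positive multiple of $\fm_{-s}$. If $q_h\le2s$, then $h(\infty)<\infty$ because $n>2s$, whereas $\fm_{-s}=\infty$. Hence $q_h>2s$ and $\fm_{-s-\varepsilon}<\infty$. The functions $k(\infty)-k(y)$, $yk'(y)$, and $y^2k''(y)$ are $O(y^{-\varepsilon})$. This proves the assertions about $g$, and the formula for $f_h$ gives the limit of $r^{q_\infty}f$.

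If $\fm_l<\infty$ for some $l\ge2$, then $h\in C^{l'}([0,1])$ for all $l'<l+s$. The same is then true of $f_h$, so $\fm_{l'}<\infty$ for all $l'<l+s$. Thus all positive moments are finite and $f$ is smooth. The scaling $f\mapsto L^{2s}f(Lr)$ achieves $f(0)=1$.
\end{proof}

Substitution shows that \eqref{eq:MU} is solved by
\[
\gamma=1+2s-q_\infty,\qquad \beta=c(1-\gamma),\qquad M=-\frac{yf}\beta,\qquad U=-\frac{y(c-g)}\beta.
\]

\begin{remark}[Two special orders]\label{rem:gamma}
If $s=1$, then $V=rg$ satisfies $V''=rf$, and \eqref{eq:profile} says that $VV''+\frac{b-1}2V'^2-nV'$ is constant. Comparing $r=0$ and $r=\infty$ gives $c=(b+3)/(b-1)$, and so $\gamma=(5-b)/(b+3)$.

If $s=1/2$, let $\langle\cdot\rangle$ be the average with respect to $f\,dr$, and let $\mathcal H$ be the Hilbert transform. The identity $2\mathcal H(M\mathcal HM)=(\mathcal HM)^2-M^2$, evaluated at the origin, gives $\langle h+Dg\rangle=(c-1)/2$. Integrating \eqref{eq:profile} in $r$ gives $\langle h\rangle+(b-1)\langle h+Dg\rangle=1$. Hence $(b-1)(c-1)<2$, which means $q_\infty<2$ and $\gamma>0$.
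\end{remark}

\subsection{Inequalities for the profile and the nonlocal operator}

The three propositions in this subsection are proved in Section~\ref{sec:ineq}. We use the notation
\begin{equation}\label{eq:qj}
P=r^{2s}f,\qquad q=-\frac{Df}f=\frac{nh+bDg}g,\qquad j=n-q=\frac{n-bDg}g.
\end{equation}
Let $\widehat V(z)=\int r^{-z}V$. By \eqref{eq:T}, $D\cT F$ is a multiplicative convolution of $r^{2s}F$, understood as a principal value if $s=1/2$. Its kernel is $O(t^2)$ at zero and $O(t^{2s-3})$ at infinity. Thus
\begin{equation}\label{eq:mellin}
\widehat{D\cT F}(z)=S(z)\,\widehat{r^{2s}F}(z),\qquad 2s-3<\Re z<2,
\end{equation}
wherever the transform on the right converges absolutely. Testing with \eqref{eq:gauss} and using the reflection and duplication formulas, we find
\begin{equation}\label{eq:S}
S(z)=\frac{4^{1-s}\,\Gamma(1-\frac z2)\,\Gamma(\frac{3+z}2-s)}{(1+z)\,\Gamma(s-\frac z2)\,\Gamma(\frac{1+z}2)}
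=z\,\frac{\Gamma(z+2-2s)}{\Gamma(z+2)}\,\frac{\sin\pi(s-\frac z2)}{\sin\frac{\pi z}2}.
\end{equation}
On each vertical line in the strip, $S$ is a symbol of order $1-2s\le0$. For $s\ge1$ we put
\[
p=\frac72-2s,\qquad \delta=\frac{49}{16\,S(7/4)}.
\]

\begin{proposition}\label{prop:pos}
Let $F\in C_c^\infty(\R)$ be even with $F(0)=1$. Put $\Theta=F-f$ and $w=\cT\Theta$.
\begin{enumerate}[(i)]
\item If $1\le s<3/2$, then
$\displaystyle\int r^{-p}\Theta\,Dw\ge\frac{16\delta}{49}\|r^{-7/4}Dw\|^2\ge\delta\|r^{-7/4}w\|^2$.
\item If $1/2\le s<1$, then
$\displaystyle\int r^{-2s}\Theta\,(Dw+w)\ge0$ and $\displaystyle\|r^{-2s}w\|\le\frac{\|\Theta\|}{\Gamma(2+2s)}$.
\end{enumerate}
\end{proposition}

For $b>1$ define the convex function
\begin{equation}\label{eq:eta}
\eta(\zeta)=\frac b{b-1}\Bigl(\Bigl(1+\frac\zeta b\Bigr)^b-1-\zeta\Bigr),\qquad\zeta\ge-b.
\end{equation}

\begin{proposition}\label{prop:nonlinear}
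Let $1\le s<3/2$ and $b>2s-1$. There is $\varepsilon>0$ such that, for all $r>0$ and all real numbers $\zeta\ge-b$ and $w\ge-h(r)$,
\begin{equation}\label{eq:Q}
\bigl[p+(b-1)Dg+(p+n)(h+w)\bigr]\eta(\zeta)+j\zeta w+\frac{b\delta}Pw^2\ge\varepsilon\Bigl(\eta(\zeta)+\frac{b\delta}Pw^2\Bigr).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:linear}
Let $1/2\le s<1$ and $b\ge1$. There is $\varepsilon>0$ such that
\[
\frac{2sg+nh}P\ge(1+\varepsilon)\,\frac{1+(1-q)^2}{\Gamma(2+2s)},\qquad r>0.
\]
\end{proposition}

\section{Convergence to the profile and sharp H\"older regularity}\label{sec:stability}

\subsection{Rescaled variables and the equation for the ratio}\label{sec:variables}

Let $m$ be a smooth, odd, compactly supported solution with $m_0'(0)<0$, and put $\psi=-u/x$. Given $\lambda_0>0$, define $\alpha,\lambda,\tau$ by
\[
\dot\alpha=n\psi(0,t)\alpha,\qquad \dot\lambda=-\bigl(\psi(0,t)+\alpha\lambda^{2s}\bigr)\lambda,\qquad\dot\tau=\alpha\lambda^{2s},
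\]
with $\alpha(0)=-m_0'(0)$, $\lambda(0)=\lambda_0$, and $\tau(0)=0$. With $r=x/\lambda$, write
\[
m=-\alpha xF(r,\tau),\qquad \psi=\alpha\lambda^{2s}\Psi(r,\tau),\qquad G=1+\Psi(0,\tau)-\Psi.
\]
Then $\Psi=(\mu\lambda^2-\Delta)^{-s}F$, and \eqref{eq:main} becomes
\begin{gather}
F_\tau+GDF+\bigl(n(G-1)+bDG\bigr)F=0,\qquad F(0,\tau)=1,\label{eq:F}\\
(\log\alpha)_\tau=n\Psi(0,\tau),\qquad(\log\lambda)_\tau=-1-\Psi(0,\tau).\label{eq:mod}
\end{gather}
Particle paths become the characteristics $r_\tau=rG$. We define the remainder $R$ by
\[
G=1+\cT F+R,
\]
so that $R=0$ when $\mu=0$. When $b>2s-1$ we also put
\[
\Theta=F-f,\qquad w=\cT\Theta,\qquad W=G-g=w+R,\qquad\varrho=F/f.
\]
Subtracting the logarithmic forms of \eqref{eq:F} and \eqref{eq:profile} gives
\begin{equation}\label{eq:ratio}
(\partial_\tau+GD)\varrho=-(jW+bDW)\varrho.
\end{equation}

\subsection{The entropy estimate}

Let $s\ge1$, $b>2s-1$, and $F\ge0$. Set $\zeta=b(\varrho^{1/b}-1)$, $\eta=\eta(\zeta)$, and
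\[
H(\tau)=\int r^{-p}f\eta.
\]
This is finite, since $\eta=O(r^4)$ at the origin and $\eta=b$ for large $r$. As a function of $\varrho$, the entropy $\eta$ is convex, has a nondegenerate zero at $\varrho=1$, and grows linearly. Therefore
\begin{equation}\label{eq:etacomp}
\frac{\Theta^2}{F+f}\lesssim f\eta,\qquad f(\eta+|\zeta|)\lesssim F+f.
\end{equation}

\begin{proposition}\label{prop:entropy}
Under these assumptions, with $\mathcal D=\|r^{-7/4}w\|^2+\|r^{-7/4}Dw\|^2$,
\[
H'+\varepsilon H+\varepsilon\mathcal D\le C\int r^{-p}(F+f)\bigl(|R|+|DR|\bigr).
\]
The constants depend only on the profile.
\end{proposition}

\begin{proof}
By \eqref{eq:eta} and \eqref{eq:ratio},
\[
(b-1)\eta+b\zeta=b(\varrho-1),\qquad(\partial_\tau+GD)\eta=-(\eta+\zeta)(jW+bDW).
\]
Along a characteristic, $\varrho$ is multiplied by a smooth positive factor. We may therefore differentiate $H$ in Lagrangian coordinates, also where $F=0$. This gives
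\[
H'=\int r^{-p}f\Bigl[\bigl(DG-(p+q)G\bigr)\eta-(\eta+\zeta)(jW+bDW)\Bigr].
\]
The coefficient of $DW$ in the bracket is $\eta-b(\eta+\zeta)=-b(\varrho-1)$. Moreover, \eqref{eq:qj} gives $qG+jW-Dg=n(G-1)+(b-1)Dg$. Hence
\begin{equation}\label{eq:Hid}
H'=-\int r^{-p}f\Bigl\{\bigl[p+(b-1)Dg+(p+n)(h+W)\bigr]\eta+j\zeta W\Bigr\}-b\int r^{-p}\Theta\,DW.
\end{equation}
By \eqref{eq:etacomp}, replacing $W$ with $w$ produces the error allowed in the statement. We have $h+w=\cT F\ge0$ by \eqref{eq:Tpos}, so Proposition~\ref{prop:nonlinear} applies. Since $r^{-p}f/P=r^{-7/2}$, the remaining expression is at most
\[
-\varepsilon H+(1-\varepsilon)b\delta\|r^{-7/4}w\|^2-b\int r^{-p}\Theta\,Dw.
\]
Proposition~\ref{prop:pos}(i) completes the proof.
\end{proof}

\subsection{Weighted energy estimates}

Now let $1/2\le s<1$. Fix $\kappa$ with $0<3\kappa<\min\{s,q_\infty-2s\}$. For $Z=\varrho-1$ put
\[
\cE_0=\int r^{-2s}fZ^2=\int\frac{\Theta^2}P,\qquad\cE_1=\|r^{-\kappa}Z\|^2,\qquad\cE_2=\|r^{-\kappa}DZ\|^2,
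\]
and $\cE=\cE_0+\cE_1+\cE_2$. For a function $V$ with $V(0)=0$ let
\[
\|V\|_*=\|(r^{-2s}+r^\kappa)DV\|+\|(r^{-2s}+r^\kappa)D^2V\|.
\]
The Sobolev and Hardy inequalities in the variable $\log r$ give
\begin{equation}\label{eq:star}
|V|+|DV|\lesssim\min\{r^{2s},1\}\,\|V\|_*,\qquad\|r^{-2s}V\|\lesssim\|V\|_*.
\end{equation}
Applying \eqref{eq:mellin} on the lines $\Re z=2s$ and $\Re z=-\kappa$, we obtain
\begin{equation}\label{eq:wbounds}
\|w\|_*\lesssim\cE^{1/2},\qquad\|r^{-2s}w\|+\|r^{-2s}Dw\|\lesssim\|\Theta\|\lesssim\cE_0^{1/2}.
\end{equation}

\begin{proposition}\label{prop:energy}
There is a linear combination $\cL$ of $\cE_0,\cE_1,\cE_2$ with positive coefficients such that
\[
\cL'\le-\varepsilon\cL+C\cL^{3/2}+C\|R\|_*\qquad\text{whenever }\cL\le1.
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:ratio} reads
\[
Z_\tau+gDZ+jw+bDw=-WDZ-(jW+bDW)Z-(jR+bDR).
\]
The right-hand side contributes $O(\|W\|_*\cE+\|R\|_*\cE^{1/2})$ to each $\cE_i'$. To see this, integrate the transport term by parts and use \eqref{eq:star}, together with $\|r^{-\kappa}Z\,D^2W\|\le\|r^{-\kappa}Z\|_{L^\infty}\|D^2W\|$. By \eqref{eq:wbounds} these contributions are admissible, and we omit them below.

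\smallskip
\noindent$\bullet$ \textit{Estimate of $\cE_0$.} Since $j=b+1-q$,
\[
\cE_0'=-\int\bigl[2sg+nh+(b-1)Dg\bigr]\frac{\Theta^2}P-2b\int r^{-2s}\Theta(Dw+w)-2\int r^{-2s}(1-q)\Theta w.
\]
By Proposition~\ref{prop:pos}(ii), the second term is nonpositive and the third is at most
\[
\frac{2\|(1-q)\Theta\|\,\|\Theta\|}{\Gamma(2+2s)}\le\int\frac{1+(1-q)^2}{\Gamma(2+2s)}\,\Theta^2.
\]
Proposition~\ref{prop:linear} therefore gives $\cE_0'\le-\varepsilon\cE_0$.

\smallskip
\noindent$\bullet$ \textit{Estimate of $\cE_1$.} Splitting at a large radius and using \eqref{eq:star}--\eqref{eq:wbounds}, we have, for every $\vartheta>0$,
\begin{equation}\label{eq:low}
\|r^{-\kappa}w\|^2+\|r^{-\kappa}Dw\|^2\le\vartheta\cE+C_\vartheta\cE_0.
\end{equation}
The function $Dg$ tends to zero at both ends of $(0,\infty)$. Thus, for every $\vartheta>0$,
\[
\cE_1'=-\int r^{-2\kappa}(2\kappa g-Dg)Z^2-2\int r^{-2\kappa}Z(jw+bDw)\le-\kappa\cE_1+\vartheta\cE+C_\vartheta\cE_0.
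\]

\smallskip
\noindent$\bullet$ \textit{Estimate of $\cE_2$.} We have
\[
\cE_2'=-\int r^{-2\kappa}(2\kappa g+Dg)(DZ)^2-2\int r^{-2\kappa}DZ\,D(jw)-2b\int r^{-2\kappa}DZ\,D^2w.
\]
The middle term is controlled by \eqref{eq:low}. For the last one, take a cutoff $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/\rho,\rho]$. By \eqref{eq:wbounds}, the part containing $1-\chi$ is $O(\rho^{-\kappa}\cE)$.

Put $v=D(PZ)$ and $\chi_1=\chi r^{-2\kappa}/P$. Then $\|v\|\lesssim\cE^{1/2}$ and $\|PZ\|\lesssim\cE_1^{1/2}$. Also $D^2w=\mathcal Sv$, where $\mathcal S$ is the Fourier multiplier $S(i\xi)$ in the variable $\log r$. Up to an error $C_\rho(\cE_1\cE)^{1/2}$, the part of the integral containing $\chi$ equals
\[
\langle\chi_1v,\mathcal Sv\rangle=\tfrac12\langle\chi_1v,(\mathcal S+\mathcal S^*)v\rangle+\tfrac12\langle v,[\chi_1,\mathcal S]v\rangle.
\]
The commutator has order at most $-1$, so $\|[\chi_1,\mathcal S]v\|\le C_\rho\|PZ\|$. Furthermore $\Re S(i\xi)\to0$ as $|\xi|\to\infty$. This is clear for $s>1/2$, and for $s=1/2$ we have $S(i\xi)=\xi\coth(\pi\xi/2)/(1+i\xi)$. Hence $\|(\mathcal S+\mathcal S^*)v\|\le\vartheta\|v\|+C_\vartheta\|PZ\|$. Choosing $\rho$ large and then $\vartheta$ small, we get
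\[
\cE_2'\le-\kappa\cE_2+C(\cE_0+\cE_1).
\]

Set $\cL=\cE_0+c_1(\cE_1+c_2\cE_2)$. The proposition follows if we choose $c_2$, then $\vartheta$ in the estimate of $\cE_1$, and finally $c_1$ sufficiently small.
\end{proof}

\subsection{From convergence to the structure of the singularity}

\begin{proposition}\label{prop:asym}
Suppose that $\tau$ takes all values in $[0,\infty)$ and that
\begin{equation}\label{eq:decay}
|W|+|DW|\lesssim\min\{r^\varepsilon,e^{-\varepsilon\tau}\}.
\end{equation}
Then the solution blows up with profile $M$.
\end{proposition}

\begin{proof}
Letting $r\to\infty$ gives $\Psi(0,\tau)=c-1+O(e^{-\varepsilon\tau})$. Since $\beta=n(c-1)-2sc$, it follows from \eqref{eq:mod} that $e^{c\tau}\lambda$ and $e^{-\beta\tau}\alpha\lambda^{2s}$ converge exponentially to positive limits. Hence $t$ tends to a finite limit $T$, and for some $L>0$,
\begin{equation}\label{eq:scales}
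\beta(T-t)\alpha\lambda^{2s}=1+O(e^{-\varepsilon\tau}),\qquad\lambda/\ell=1+O(e^{-\varepsilon\tau}),\qquad T-t\sim e^{-\beta\tau}.
\end{equation}
The identity $u_x=-\alpha\lambda^{2s}(\Psi+D\Psi)$ now gives the convergence of the slope. As $U'(0)<0$, the time $T$ is the existence time.

Consider the characteristic which starts at $r_0$ and reaches $r$ at time $\tau$. At each earlier time $\tau'$ it lies below $Cr_0e^{c\tau'}$. Initially $\varrho-1=O(\min\{r_0^2,1\})$. Integrating \eqref{eq:ratio} with \eqref{eq:decay}, we obtain
\[
|\varrho(r,\tau)-1|\lesssim\min\{r_0,1\}^\varepsilon.
\]
Let $\Xi>0$ solve $D\Xi=\Xi/g$. By Proposition~\ref{prop:profile}, $\Xi(r)\sim\min\{r,r^{1/c}\}$. Along the characteristic $(\log\Xi)_\tau=1+W/g$, so
\[
\min\{r_0,1\}\lesssim\Xi(r_0)\sim e^{-\tau}\Xi(r)\lesssim(\lambda r)^{1/c}.
\]
Thus $\varrho=1+O(\min\{|x|,1\}^\varepsilon)$. Since $Df/f$ is bounded, \eqref{eq:asym} follows from \eqref{eq:scales}.
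\end{proof}

We shall use the classical expansion of the Bessel kernel,
\begin{equation}\label{eq:bessel}
K_1(x)=a_0(x^2)+K_0(x)\bigl(1+x^2a_1(x^2)\bigr),
\end{equation}
where $a_0$ and $a_1$ are entire. Also $K_1'<0$ on $(0,\infty)$, and $K_1$ decays exponentially together with its derivatives. In particular, for both values of $\mu$,
\begin{equation}\label{eq:Kbounds}
|K_\mu'(x)|\lesssim|x|^{2s-2},\qquad|K_\mu''(x)|\lesssim|x|^{2s-3}\qquad(x\ne0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
By \eqref{eq:asym}, $|m(z)|\lesssim|z|(\ell+|z|)^{\gamma-2s-1}$. Let $x\ge0$, $\rho=\ell+x$, $0<d\le\rho$, and $\gamma\le\theta<1$. We estimate $u(x+d)-u(x)$ from \eqref{eq:Kbounds} and
\begin{equation}\label{eq:uodd}
u(x)=\int_0^\infty\bigl[K_\mu(x-z)-K_\mu(x+z)\bigr]m(z)\,dz.
\end{equation}
The region $z\ge4\rho$ contributes at most $Cd\int_{4\rho}^\infty z^{\gamma-2}\,dz\lesssim d\rho^{\gamma-1}$. If $x\ge\ell$, the region $z\le x/2$ contributes at most $Cd\rho^{2s-3}\int_0^\rho z^{1+\gamma-2s}\,dz\lesssim d\rho^{\gamma-1}$, because $\gamma>2s-2$. In the remaining region $|m|\lesssim\rho^{\gamma-2s}$, while
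\[
\int_{|z|\le6\rho}|K_\mu(z+d)-K_\mu(z)|\,dz\lesssim\rho^{2s-\theta}d^\theta.
\]
Hence $|u(x+d)-u(x)|\lesssim\rho^{\gamma-\theta}d^\theta$. Since $\gamma>0$, dyadic summation extends this to
\[
|u(x+d)-u(x)|\lesssim\max\{\ell+x,d\}^{\gamma-\theta}d^\theta\qquad(x\ge0,\ d>0).
\]
Together with oddness, this gives (i), (ii), and the upper bound in (iii). The convergence of the slope gives $|u(\ell,t)|\sim\ell/(T-t)\sim\ell^\gamma$, which is the lower bound.

It remains to check \eqref{eq:cusp} in the three listed cases. For $b\le\min\{2,2s\}$ it follows from $\gamma>2s-b$, and for $s=1/2$ from Remark~\ref{rem:gamma}. If $b=2$ and $s>1/2$, then $\int_\R um\,dx$ is conserved and controls $[u]_{C^{s-1/2}}^2$. The relation $|u(\ell,t)|\sim\ell^\gamma$ did not use \eqref{eq:cusp}, so $\gamma\ge s-1/2>\max\{0,2s-2\}$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:univ}(ii), condition \eqref{eq:cusp} is necessary for a bounded velocity. If $\gamma\le2s-2$, then \eqref{eq:asym} shows that $\int_0^{z_0}z|m|\,dz\to\infty$ for every $z_0>0$. By \eqref{eq:uodd}, $|u(x,t)|\to\infty$ for every $x\ne0$. For $s=1$ this happens exactly when $b\ge5$.
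\end{remark}

\section{Proofs of the inequalities}\label{sec:ineq}

\subsection{Positivity of the Mellin symbol}

The product formula for $\Gamma$ gives, for $x>0$ and $y,\sigma\ge0$,
\begin{equation}\label{eq:arg}
\arg\frac{\Gamma(x+\sigma+iy)}{\Gamma(x+iy)}=\sum_{l\ge0}\int_{x+l}^{x+l+\sigma}\frac{y\,dt}{t^2+y^2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
(i) The second inequality is Hardy's inequality. By Plancherel's theorem and \eqref{eq:mellin}, the first follows if $\Re(1/S(z))\ge1/S(7/4)$ for $z=7/4+i\xi$ and $\xi\ge0$. Put $\sigma=s-1$ and $\phi(x)=\Gamma(x+\sigma)/\Gamma(x)$. Then
\[
\frac1{S(z)}=4^\sigma\Bigl(\frac{11}4+i\xi\Bigr)\,\overline{\phi_1}\,\phi_2,\qquad\phi_1=\phi\Bigl(\frac18+\frac{i\xi}2\Bigr),\quad\phi_2=\phi\Bigl(\frac{11}8-\sigma+\frac{i\xi}2\Bigr).
\]
Since $\phi$ is a Bernstein function, $\Re\phi(x+iy)\ge\phi(x)>0$. By \eqref{eq:arg}, $0\le\arg\phi_2\le\arg\phi_1<\pi/2$. Thus $\overline{\phi_1}\phi_2$ has nonpositive imaginary part, and its real part is at least its value at $\xi=0$. This proves the claim.

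(ii) Put $\omega=2s-1\in[0,1)$ and $z=2s+i\xi$. The map $\Theta\mapsto r^{-2s}w$ has the symbol
\[
\frac{S(z)}z=\frac{\Gamma(2+i\xi)}{\Gamma(2+2s+i\xi)}\cdot\frac{-i\sinh(\pi\xi/2)}{\cos(\pi(\omega+i\xi)/2)}.
\]
By the beta integral, the first factor has modulus at most $1/\Gamma(2+2s)$. The second has modulus at most one. This proves the norm bound.

For $\xi>0$, the argument of $(z+1)S(z)/z$ is $-\pi/2+\theta_1-\theta_2$. By the product formula for the cosine and \eqref{eq:arg},
\[
\theta_1=\sum_{l\ge0}\int_{2l+1-\omega}^{2l+1+\omega}\frac{\xi\,dt}{t^2+\xi^2}\le\frac\pi2,\qquad\theta_2=\sum_{l\ge2}\int_l^{l+\omega}\frac{\xi\,dt}{t^2+\xi^2}.
\]
The integrand decreases. Comparing the two halves of the $l$th interval in $\theta_1$ with the intervals starting at $2l+2$ and $2l+3$ in $\theta_2$ gives $0\le\theta_2\le\theta_1$. Hence $\Re((z+1)S(z)/z)\ge0$, and Plancherel's theorem finishes the proof.
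\end{proof}

\subsection{Consequences of the Gaussian representation}

Fix $r>0$. Let $\E$ denote expectation with respect to the probability measure $e^{-tr^2}d\nu(t)/f(r)$, and put $y=tr^2$. By \eqref{eq:gauss},
\[
q=2\E y,\qquad h=P\,\E[y^{-s}e^yk(y)],\qquad Dg=2P\,\E[y^{1-s}e^yk'(y)].
\]
Jensen's inequality and \eqref{eq:k1} give $k'(y)\ge k_1e^{-(1-2s/5)y}$. A second application gives $k(y)\ge k_1ye^{-(1/2-s/5)y}$. Consequently
\begin{equation}\label{eq:jensen}
h\ge k_1P\,\E\bigl[y^{1-s}e^{(1/2+s/5)y}\bigr],\qquad Dg\ge2k_1P\,\E\bigl[y^{1-s}e^{2sy/5}\bigr].
\end{equation}
Since $k$ is increasing and concave,
\begin{equation}\label{eq:concave}
0<Dg\le2h,\qquad0<q<1+3b,\qquad-2b<j\le n/g.
\end{equation}
We shall repeatedly use the elementary identity $\inf_{y>0}y^{-l}e^{ay}=(ea/l)^l$.

\subsection{The nonlinear inequality}

\begin{lemma}\label{lem:eta}
Let $b>1$, $\theta_b=(2-b)_+/(3b)$, and $b_*=\max\{2,b\}$. Then
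\begin{align}
\zeta&\le\sqrt{2\eta}+\theta_b\eta&&(\zeta\ge0),\label{eq:eta1}\\
|\zeta|&\le\sqrt{2\eta}+\eta\quad\text{and}\quad|\zeta|\le\sqrt{b_*\eta}&&(-b\le\zeta\le0).\label{eq:eta2}
\end{align}
\end{lemma}

\begin{proof}
We have $\eta(0)=\eta'(0)=0$ and $\eta''=(1+\zeta/b)^{b-2}$. For $\zeta\ge0$, Bernoulli's inequality gives
\[
\eta''\ge(1+3\theta_b\zeta)^{-1}\ge(1+2\theta_b\zeta)^{-3/2}.
\]
The last expression is $\eta_0''$, where $\eta_0$ is defined by $\zeta=\sqrt{2\eta_0}+\theta_b\eta_0$. Hence $\eta\ge\eta_0$, which is \eqref{eq:eta1}.

For $\zeta\le0$ put $Y=\eta+\zeta=(1+\zeta/b)\eta'$. Since $\eta'\le0$ and $Y'\le1$,
\[
(Y^2-2\eta)'=2\eta'\bigl((1+\zeta/b)Y'-1\bigr)\ge0.
\]
Thus $Y^2\le2\eta$ on $[-b,0]$, which gives the first bound in \eqref{eq:eta2}. If $b\le2$, the second follows from $\eta''\ge1$. If $b\ge2$, then $\eta/\zeta^2$ is nondecreasing and equals $1/b$ at $\zeta=-b$.
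\end{proof}

\begin{lemma}\label{lem:K}
Let $\sigma=s-1\in[0,1/2)$, $b>2s-1$, $X=Dg$, and $\Lambda=b\delta/P$. Then
\[
\Lambda\ge\frac{4b}{5X}\qquad\text{and}\qquad\Lambda\ge\frac{6b^2}{35(\sigma+1/8)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:k1} and \eqref{eq:S},
\[
\Bigl(\sigma+\frac18\Bigr)\delta k_1=C_0\,\Gamma\Bigl(\sigma+\frac98\Bigr)\frac{\Gamma(3/2-\sigma)}{\Gamma(11/8-\sigma)},
\]
where $C_0$ does not depend on $\sigma$. At $\sigma=1/2$ the formulas give $1/S(7/4)=\frac{33}{16}(\sqrt2-1)$ and $k_1=1/(6\sqrt\pi)$, so the expression exceeds $0.153$ there. The last quotient decreases with $\sigma$, by the log-convexity of $\Gamma$. Also $\Gamma>0.885$ on $(0,\infty)$ and $\Gamma(13/8)<0.9$. Therefore
\begin{equation}\label{eq:dk}
\delta k_1\ge\frac1{7(\sigma+1/8)}.
\end{equation}

Since $s\ge3\sigma$, \eqref{eq:jensen} gives $X\ge2k_1(6e/5)^\sigma P$. The function $(6e/5)^\sigma/(\sigma+1/8)$ decreases on $[0,1/2]$ and exceeds $2.8$ at the right endpoint. With \eqref{eq:dk} this proves the first bound.

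The function $P$ tends to zero at both ends of $(0,\infty)$. At its maximum we have $q=2s$. Hence $\E y=s$ and $bX=2s-(n-2s)h\le2s$ at that point. The function $y^{1-s}e^{2sy/5}$ is convex, so \eqref{eq:jensen} gives
\[
X\ge2sk_1P\Bigl(\frac{e^{2s/5}}s\Bigr)^s\ge\frac{12}5sk_1P,
\]
where we used $e^{2s/5}/s\ge\frac23e^{3/5}>\frac65$. Thus $\max P\le5/(6bk_1)$, and \eqref{eq:dk} gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
We keep the notation of Lemma~\ref{lem:K} and call the left-hand side of \eqref{eq:Q} $Q$. Note that $p=3/2-2\sigma$ and $b>1+2\sigma$. The coefficient of $\eta$ in $Q$ is at least $A_0+nw_+$, where $A_0=p+(b-1)X$. We may assume that $j\zeta w<0$.

\smallskip
\noindent$\bullet$ \textit{The region $j>0$.}
If $w>0>\zeta$, use the first bound in \eqref{eq:eta2} and $j\le n$. If $w<0<\zeta$, use \eqref{eq:eta1} and
\[
\theta_bj|w|\le\theta_bn\le(2-b)_+\le p-\tfrac12.
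\]
In both cases
\begin{equation}\label{eq:Q1}
Q\ge A_1\eta-j|w|\sqrt{2\eta}+\Lambda w^2,\qquad A_1=\tfrac12+(b-1)X.
\end{equation}
Since $b/n\ge1/2$ and $g\ge1+X/2$, we have
\[
0<j\le n\,\frac{1-X/2}{1+X/2}\le ne^{-X}.
\]
Also $Xe^{-2X}\le\min\{X,1/(2e)\}$, so $A_1\ge(e+b-1)Xe^{-2X}$. Lemma~\ref{lem:K} now gives
\[
2A_1\Lambda\ge\tfrac85b(b+e-1)e^{-2X}\ge1.08\,n^2e^{-2X}\ge1.08\,j^2.
\]
Thus the quadratic form in $(\sqrt\eta,|w|)$ in \eqref{eq:Q1} is at least $\varepsilon(A_1\eta+\Lambda w^2)$.

\smallskip
\noindent$\bullet$ \textit{The region $j<0$.}
If $w,\zeta>0$, use \eqref{eq:eta1} and $\theta_b|j|\le n$. If $w,\zeta<0$, use the second bound in \eqref{eq:eta2}. In both cases
\[
Q\ge A_0\eta-|j||w|\sqrt{b_*\eta}+\Lambda w^2.
\]
It suffices to show that $4A_0\Lambda\ge\frac{36}{35}b_*j^2$. In this region $X>1$ and $|j|\le2b(X-1)/(X+2)$. Since $(X+2)^2\ge12(X-1)$,
\[
j^2\le b^2\min\{4,(X-1)/3\}.
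\]
If $b\le2$, we use
\[
A_0\ge\tfrac32+2\sigma(X-1)\ge\bigl(\sigma+\tfrac18\bigr)\min\{12,2(X-1)\}.
\]
Lemma~\ref{lem:K} then gives $2A_0\Lambda\ge\frac{36}{35}j^2$. If $b\ge2$, then $A_0\ge bX/2$ and $\Lambda\ge b^2/4$, so $4A_0\Lambda\ge b^3X/2\ge\frac32bj^2$.
\end{proof}

\subsection{The linear inequality}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The product $k_1\Gamma(2+2s)$ equals $1/\Gamma(5/2)>3/4$ at $s=1/2$. On $[1/2,1]$ its logarithmic derivative is at least
\[
-\log4-\frac{\Gamma'(2)}{\Gamma(2)}+2\,\frac{\Gamma'(3)}{\Gamma(3)}=2-\gamma_E-\log4>0,
\]
where $\gamma_E$ is Euler's constant. Hence $k_1\Gamma(2+2s)\ge3/4$.

Suppose first that $q\le2$. By \eqref{eq:jensen} and the inequality of arithmetic and geometric means,
\[
qg\ge2h+Dg\ge4k_1P\,\E\bigl[y\cdot y^{-s}e^{(1/4+3s/10)y}\bigr].
\]
The logarithm of $y^{-s}e^{(1/4+3s/10)y}$ is affine in $s$. This function is therefore at least $\min\{(0.8e)^{1/2},0.55e\}>1.47$. It follows that $g\ge2.94\,k_1P$, and
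\[
\Gamma(2+2s)\,\frac{2sg}P\ge2.2\ge1.1\bigl(1+(1-q)^2\bigr).
\]

Suppose next that $q\ge2$, and put $I(s)=\inf_{y>0}y^{-1-s}e^{(1/2+s/5)y}$. By \eqref{eq:jensen} and $\E y^2\ge q^2/4$,
\[
\Gamma(2+2s)\,\frac{2sg+nh}P\ge\frac3{16}(2s+n)I(s)\,q^2.
\]
The function $(2s+n)I(s)$ is log-concave in $s$. Moreover $I(1/2)=(0.4e)^{3/2}>1.133$ and $I(1)=(0.35e)^2>0.905$. So the coefficient of $q^2$ is at least
\begin{equation}\label{eq:coef}
\min\{0.212\,(2+b),\ 0.169\,(3+b)\}.
\end{equation}
On the other hand, for $2\le q\le1+3b$,
\[
\frac{1+(1-q)^2}{q^2}\le\frac{1+9b^2}{(1+3b)^2}\le\min\Bigl\{1,\ \frac58+\frac3{16}(b-1)\Bigr\},
\]
because the middle expression is concave for $b\ge1$. The number \eqref{eq:coef} is strictly larger than the second entry of this minimum when $1\le b\le3$, and strictly larger than the first when $b\ge3$.
\end{proof}

\section{Singularity formation for the fractional $b$-family}\label{sec:proofs}

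\subsection{Local existence and continuation}

\begin{lemma}\label{lem:local}
For odd $m_0\in C_c^\infty(\R)$, problem \eqref{eq:main} has a unique smooth, odd, compactly supported solution on a maximal interval $[0,T)$. If $T<\infty$, then $\int_0^T\|u_x\|_{L^\infty}\,dt=\infty$.
\end{lemma}

The standard argument is recalled in Appendix~\ref{app:local}.

\subsection{Estimates for the remainder}

\begin{lemma}\label{lem:R}
Let $0<\epsilon<3-2s$. Define $\mathsf k_\epsilon(t)$ to be $t^2$ for $t\le1/2$, $1+|1-t|^{2s-2+\epsilon}$ for $1/2<t<2$, and $t^{2s-3+\epsilon}$ for $t\ge2$. Then
\[
|DR(r)|\lesssim\lambda^\epsilon\int_0^\infty\mathsf k_\epsilon\Bigl(\frac r\rho\Bigr)\rho^{2s+\epsilon}|F(\rho)|\frac{d\rho}\rho.
\]
The same bound holds for $D^2R$, with $|F|+|DF|$ in place of $|F|$.
\end{lemma}

\begin{proof}
We may assume that $\mu=1$. Put $J=K_1-K_0$ and $J_\lambda(x)=\lambda^{1-2s}J(\lambda x)$. Then
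\[
DR(r)=\int_0^\infty\Bigl[J_\lambda'(\rho+r)+J_\lambda'(\rho-r)-\frac{J_\lambda(\rho+r)-J_\lambda(\rho-r)}r\Bigr]\rho F(\rho)\,d\rho.
\]
By \eqref{eq:bessel}, $|J_\lambda^{(i)}(x)|\lesssim\lambda^\epsilon|x|^{2s-1-i+\epsilon}$ for $1\le i\le4$. For $r\le\rho/2$, Taylor's formula bounds the bracket by $C\lambda^\epsilon r^2\rho^{2s-4+\epsilon}$. For $r\ge2\rho$, the evenness of $J_\lambda$ gives the bound $C\lambda^\epsilon\rho r^{2s-3+\epsilon}$. In between we use the estimate for $J_\lambda'$. This proves the first assertion.

Write $R=\mathcal R_\lambda F$. By scaling, $DR=\mathcal R_\lambda(D+2s)F+(\lambda\partial_\lambda\mathcal R_\lambda)F$. The kernel $\lambda\partial_\lambda J_\lambda$ obeys the same estimates for $i\le3$, which gives the second assertion.
\end{proof}

For large data we need a bound which is useful before any concentration has taken place.

\begin{lemma}\label{lem:signed}
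Let $s\ge1$, and let $m_0$ be as in Theorem~\ref{thm:univ} with support in $[-x_0,x_0]$. Then the support stays in this interval, and
\begin{gather}
\|u_x\|_{L^\infty}\lesssim\psi(0,t),\qquad\Psi(0,\tau)\sim\int r^{2s}F,\label{eq:slope}\\
|R|+|DR|\lesssim\Psi(0,\tau)\min\{\lambda^2r^2,1\}.\label{eq:Rsmall}
\end{gather}
Along every particle path starting in $[0,x_0]$,
\begin{equation}\label{eq:Rpath}
\int_0^\tau\bigl(|R|+|DR|\bigr)\,d\tau'\le C.
\end{equation}
The constants depend on $x_0$ but not on time.
\end{lemma}

\begin{proof}
The sign of $m$ is transported. For $x>0$, \eqref{eq:uodd} therefore becomes
\begin{equation}\label{eq:usigned}
u(x)=-\int_0^\infty|m(z)|\int_{|x-z|}^{x+z}|K_\mu'(y)|\,dy\,dz.
\end{equation}
Thus particles move towards the origin. On $(0,2x_0]$ we have $|K_\mu'(y)|\sim y^{2s-2}$, so $\psi(0,t)\sim\int_0^{x_0}z^{2s-2}|m|\,dz$. By \eqref{eq:Kbounds}, $|K_\mu'(x-z)-K_\mu'(x+z)|\lesssim z^{2s-2}$. This proves \eqref{eq:slope}.

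Let $\mu=1$, $\bar u=K_0*m$, and $v=u-\bar u$. Then
\[
\alpha\lambda^{2s}R=v/x-v_x(0),\qquad\alpha\lambda^{2s}DR=v_x-v/x.
\]
Both are $O(\psi(0,t))$ on the whole line. By \eqref{eq:bessel}, $J''$ is locally Lipschitz and $|J'''|\lesssim|K_0'|$ on $(0,2x_0]$. Comparison with \eqref{eq:usigned} gives $|v_{xx}|\lesssim|\bar u|\sim|u|$ on $[0,x_0]$. The function $|\bar u|$ is nondecreasing on $(0,\infty)$, because $2s-1\ge1$. Hence
\[
\alpha\lambda^{2s}\bigl(|R|+|DR|\bigr)\lesssim x|u(x)|,\qquad0\le x\le x_0.
\]
This proves \eqref{eq:Rsmall}. Along a particle path, $\int_0^t x|u|\,dt'\le x_0^2/2$, which proves \eqref{eq:Rpath}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:univ}}

Take $\lambda_0=1$. Constants may depend on $m_0$.

\subsubsection{A priori bounds and the threshold}
Let $\mathcal J=\partial\log r/\partial\log r_0$ be the Jacobian of the characteristic flow in logarithmic coordinates, so that $(\log\mathcal J)_\tau=DG$. Along a characteristic on which $F>0$, equation \eqref{eq:F} gives
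\begin{equation}\label{eq:char}
\bigl(\log(r^lF)\bigr)_\tau=l-(n-l)(G-1)-bDG.
\end{equation}
By \eqref{eq:Tpos}, $G-1\ge R$ and $DG\ge DR$. We apply \eqref{eq:Rpath} to $\log F$ and to $\log(r^lF\mathcal J)$. Since $b\ge1$, we obtain
\begin{equation}\label{eq:apriori}
0\le F\le C,\qquad\int r^lF\le C_le^{l\tau}\quad(0<l\le n).
\end{equation}

Suppose that $n\le2s$. By \eqref{eq:mod}, $\alpha\lambda^n=\alpha(0)e^{-n\tau}$. Hence
\[
\psi(0,t)\lesssim\alpha\lambda^{2s}\int r^{2s}F\le x_0^{2s-n}\alpha\lambda^n\int r^nF\le C.
\]
Part (i) follows from \eqref{eq:slope} and Lemma~\ref{lem:local}.

From now on $n>2s$. Then $0\le\Psi(0,\tau)\lesssim e^{2s\tau}$ by \eqref{eq:apriori}, and $\dot\tau\gtrsim e^{-2s\tau}$ by \eqref{eq:mod}. If $\tau$ were bounded, then $T$ would be finite. So would $\int_0^T\psi(0,t)\,dt$, because $\psi(0,t)\,dt=\Psi(0,\tau)\,d\tau$. This contradicts Lemma~\ref{lem:local}. Thus $\tau$ takes all values in $[0,\infty)$.

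\subsubsection{Decay of the entropy}
Since $0<p<2$, Proposition~\ref{prop:entropy}, \eqref{eq:Rsmall}, and \eqref{eq:apriori} give
\[
H'+\varepsilon H+\varepsilon\mathcal D\le C\lambda^p\Psi(0,\tau).
\]
We may take $\varepsilon<p$. By \eqref{eq:mod}, $e^\tau\le1/\lambda$ and $\Psi(0,\tau)\le-\lambda_\tau/\lambda$. The right-hand side multiplied by $e^{\varepsilon\tau}$ is therefore integrable in $\tau$. Hence
\begin{equation}\label{eq:Hdecay}
H\lesssim e^{-\varepsilon\tau},\qquad\int_0^\infty e^{\varepsilon\tau}\mathcal D\,d\tau<\infty.
\end{equation}
By Sobolev embedding, $\int_0^\infty|w(r_1,\tau)|\,d\tau<\infty$ for each fixed $r_1$.

\subsubsection{A uniform far-field bound}
Fix $l\in(2s,q_\infty)$. Then $(n-l)(c-1)>l$, so there is $r_1$ with $(n-l)h(r_1)\ge l$. Since $\cT F$ is nondecreasing,
\[
\cT F(r)\ge h(r_1)-|w(r_1,\tau)|\qquad(r\ge r_1).
\]
In this region the right-hand side of \eqref{eq:char} is at most $n(|w(r_1,\tau)|+|R|+|DR|)$, whose time integral is bounded. We integrate from the last time at which the characteristic was at $r_1$, or from $\tau=0$ if there is no such time. With \eqref{eq:apriori} this gives
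\begin{equation}\label{eq:tail}
F(r,\tau)\lesssim(1+r)^{-l}.
\end{equation}

\subsubsection{Completion of the proof}
By \eqref{eq:etacomp} and \eqref{eq:tail}, for every $\rho\ge1$,
\[
\int r^{2s}|\Theta|\lesssim\rho^{2s+p/2}H^{1/2}+\rho^{2s-l}.
\]
Optimizing in $\rho$ and using \eqref{eq:Hdecay}, we see that the left-hand side decays exponentially. Then \eqref{eq:Tpos} and \eqref{eq:tail} give $|w|+|Dw|\lesssim\min\{r,e^{-\varepsilon\tau}\}$.

Apply Lemma~\ref{lem:R} with $\epsilon<\min\{l-2s,3-2s\}$. For $s\ge1$ the kernel $\mathsf k_\epsilon$ is bounded and integrable with respect to $dt/t$, so $|R|+|DR|\lesssim\lambda^\epsilon\le e^{-\epsilon\tau}$. Since $\Psi(0,\tau)$ is bounded by \eqref{eq:tail}, the estimate \eqref{eq:Rsmall} also gives $|R|+|DR|\lesssim r^2$. Thus \eqref{eq:decay} holds, and Proposition~\ref{prop:asym} proves part (ii).\qed

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:proofstab}

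Apply Lemma~\ref{lem:R} with $\epsilon=\kappa$. The functions $t^{-2s}\mathsf k_\kappa$ and $t^\kappa\mathsf k_\kappa$ are integrable with respect to $dt/t$. Young's inequality and $2s+3\kappa<q_\infty$ therefore give
\begin{equation}\label{eq:Rstar}
\|R\|_*\lesssim\lambda^\kappa\bigl\|(r^\kappa+r^{2s+2\kappa})(|F|+|DF|)\bigr\|\lesssim\lambda^\kappa(1+\cL^{1/2}).
\end{equation}

Let $\delta_0>0$ be small, and let $\lambda_0$ be small in terms of $\delta_0$. We consider the odd data $m_0\in C_c^\infty(\R)$ for which
\begin{equation}\label{eq:data}
m_0'(0)<0,\qquad\cL(0)<\delta_0.
\end{equation}
This is an open condition, since the normalization $F(0,0)=1$ makes $Z$ vanish to second order at the origin. It is satisfied by $m_0=-xF_0(x/\lambda_0)$ with $F_0=\chi(r/\rho)f$, where $\chi\in C_c^\infty(\R)$ is even and equals one near zero, and $\rho$ is large. Indeed, in that case $Z=\chi(r/\rho)-1$ and $\cL(0)\lesssim\rho^{-2\kappa}$.

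Consider the maximal interval on which $\cL\le2\delta_0$ and $\lambda\le2\lambda_0$. By \eqref{eq:star}, \eqref{eq:wbounds}, and \eqref{eq:Rstar},
\begin{equation}\label{eq:Wfinal}
|W|+|DW|\lesssim\min\{r^{2s},1\}\bigl(\cL^{1/2}+\lambda^\kappa\bigr).
\end{equation}
In particular $\Psi(0,\tau)=c-1+W(\infty,\tau)>0$, and so $\lambda\le\lambda_0e^{-\tau}$. Proposition~\ref{prop:energy} gives
\[
\cL'\le-\varepsilon\cL+C\lambda_0^\kappa e^{-\kappa\tau}.
\]
After decreasing $\varepsilon$, we obtain $\cL\le(\delta_0+C\lambda_0^\kappa)e^{-\varepsilon\tau}\le\frac32\delta_0e^{-\varepsilon\tau}$. Both assumed bounds are strictly improved, so they hold as long as the solution exists.

Finally, $\|u_x\|_{L^\infty}\,dt=\|\Psi+D\Psi\|_{L^\infty}\,d\tau\lesssim d\tau$ and $\dot\tau\gtrsim e^{-2s\tau}$. By Lemma~\ref{lem:local}, $\tau$ takes all values in $[0,\infty)$. Now \eqref{eq:Wfinal} gives \eqref{eq:decay}. By Proposition~\ref{prop:asym}, every solution satisfying \eqref{eq:data} blows up with profile $M$.\qed

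\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

The operator $m\mapsto u_x$ has order $1-2s\le0$. If $m$ is supported in $[-\rho,\rho]$, then $\|u_x\|_{H^l(-2\rho,2\rho)}\le C_{l,\rho}\|m\|_{H^l}$ for every integer $l\ge0$. Also $u(0,t)=0$. For $l\ge2$, differentiating \eqref{eq:main} and using the Gagliardo--Nirenberg inequalities gives
\[
\frac d{dt}\|m\|_{H^l}\le C_{l,\rho}\bigl(\|u_x\|_{L^\infty}+\|m\|_{L^\infty}\bigr)\|m\|_{H^l}.
\]
The $L^2$ norm of the difference of two solutions satisfies a linear differential inequality whose coefficient depends on their $H^2$ norms and supports. The usual iteration by linear transport equations therefore yields a unique smooth local solution, which is odd.

Put $A(t)=\int_0^t\|u_x\|_{L^\infty}\,dt'$. The radius of the support grows at most by the factor $e^{A(t)}$, and $\|m\|_{L^\infty}\le e^{bA(t)}\|m_0\|_{L^\infty}$. If $T$ and $A(T)$ are finite, every Sobolev norm stays bounded and the solution continues beyond $T$.\qed

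\end{document}
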